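\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\RB}{\operatorname{RB}}
\newcommand{\Mat}{\operatorname{Mat}}

\title[Rota--Baxter moduli by averaging]{Moduli of invertible Rota--Baxter
operators: averaging, transporters, and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
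In this article, we give an elementary proof of the moduli theorem of Bai, Guo
and Wang: invertible Rota--Baxter operators on a connected reductive group in
characteristic zero, taken up to gauge equivalence, have a discrete good moduli
space. The original proof rests on Brion's representability and rigidity
theorem for schemes of homomorphisms. We replace that theorem by the average of
a single matrix. The average shows that the scheme of elements conjugating one
endomorphism into another is smooth. The existence of the endomorphism scheme,
the openness and affineness of its orbits, and the reductivity of the
stabilizers then follow in a few lines each.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rota--Baxter operators on groups were introduced by Guo, Lang and Sheng
\cite{GLS} as a global form of the weight-one operators on Lie algebras. Bai,
Guo and Wang \cite{BGW} recently determined how the invertible operators on a
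connected reductive group vary in algebraic families. Our purpose is to prove
their moduli theorem \cite[Theorem 5.2]{BGW} in full, using only complete
reducibility and basic facts about smooth morphisms and descent. The
algebraization criterion in the same paper is independent of that theorem and
is not treated here.

\subsection{From Rota--Baxter operators to endomorphisms}

Let $G$ be a connected reductive group over an algebraically closed field of
characteristic zero, and let $E_G$ be the functor of its group endomorphisms.
It is observed in \cite[Section 4]{BGW} that invertible Rota--Baxter operators
correspond to the subfunctor $D_G\subset E_G$ of those $\theta$ for which
$x\mapsto\theta(x)x^{-1}$ is an isomorphism of schemes. Gauge equivalence
becomes conjugation of $\theta$. The difficulty of the moduli problem then lies
in the following statement.
\begin{equation}\tag{R}\label{eq:R}
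\parbox{0.8\textwidth}{$E_G$ is a scheme, and it is the disjoint union of its
conjugation orbits, each of which is open, smooth and affine.}
\end{equation}
In \cite{BGW} this statement is quoted from Brion \cite{Brion}. The restriction
to $D_G$ does not remove the need for rigidity, since every homomorphism of
connected reductive groups gives rise to an invertible operator
(Example~\ref{ex:product}).

\subsection{From representability to rigidity: earlier work}

The usual route to \eqref{eq:R} constructs the scheme first and studies its
orbits afterwards. Functors of homomorphisms were shown to be representable by
Grothendieck when the source is of multiplicative type
\cite[XI, 4.2]{SGA3}, and by Demazure when it is reductive
\cite[XXIV, 7.2.3]{SGA3}. Cotner \cite{Cotner} found a much simpler passage
from tori to reductive groups, which still starts from Grothendieck's theorem.
Romagny \cite{Romagny} treats tori through Grothendieck's criterion for
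unramified functors. Brion deduces the openness of orbits from the vanishing of
Hochschild cohomology, with the representing scheme as an input
\cite[Lemma 3.5]{Brion}. Its existence and the affineness of its components
require separate arguments. All of these works cover far more general
situations than ours.

Several other works are close to the present one. Margaux \cite{Margaux} uses
deformation theory to show that the conjugacy classes of homomorphisms from a
linearly reductive group are unchanged by extensions of algebraically closed
fields. Furter and Kraft \cite[Section 8]{FK} make the set of homomorphisms
into an affine ind-variety, and our schemes $Y_U$ below are scheme-theoretic
versions of its finite-dimensional pieces. A decomposition of the type
\eqref{eq:R} is obtained with ind-schemes and derived deformation theory in
\cite[Section 3]{AGKRRV}. For compact Lie groups, the analogous statement is
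that nearby homomorphisms are conjugate \cite{CF}.

\subsection{Main result: moduli by averaging}

We prove that
\[
 [D_G/G]\simeq\coprod_i BC_i
\]
with linearly reductive groups $C_i$, together with all the other assertions of
\cite[Theorem 5.2]{BGW}, for arbitrary and possibly nonreduced families
(Theorem~\ref{thm:main}).

The simplification comes from proving rigidity \emph{before} representability.
Let $\varphi$ be an endomorphism and $\theta$ a family of endomorphisms over a
scheme $S$. The elements conjugating $\varphi$ into $\theta$ form a closed
subscheme of $G\times S$, the transporter, whether or not $E_G$ is known to be
a scheme. If $a$ lies in the transporter modulo an ideal of square zero, then
the matrix
\[
 \int_G\theta(x)\,a\,\varphi(x)^{-1}\,dx
\]
still belongs to $G$, and lies in the transporter exactly. So the transporter
is smooth over $S$, and $S$ splits into open pieces indexed by the conjugacy
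classes. Conjugation preserves the span of the matrix entries of $\varphi$, so
the class of $\varphi$ is an open and closed piece of an explicit affine
scheme. This proves \eqref{eq:R}. No representability theorem, maximal torus or
root system is involved.

Our contribution is this short proof; the statements are known, and the tools
are classical. The integral is Schur's formula for an intertwiner. The
smoothness it proves is an instance of the smoothness of fixed points of
linearly reductive groups; see \cite{Fogarty}, \cite[II.5.2.8]{DG} and
\cite[A.8.10]{CGP}. Lemma~\ref{lem:dictionary} and the outline of the passage
from \eqref{eq:R} to the quotient stack come from \cite{BGW}. Where that paper
cites Matsushima's theorem \cite[Theorem 12.15]{Alper}, we write out the short
standard argument for the implication needed. None of these results is assumed.

Section~\ref{sec:operators} fixes notation and proves the dictionary between
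operators and endomorphisms. Section~\ref{sec:rigidity} proves \eqref{eq:R},
and Section~\ref{sec:moduli} deduces the moduli theorem. Two examples are given
in Section~\ref{sec:examples}.

\section{Invertible Rota--Baxter operators}\label{sec:operators}

We list the standard facts to be used, and then translate invertible
Rota--Baxter operators into endomorphisms.

\subsection{Conventions and basic notions}

The ground field $\bfk$ is algebraically closed of characteristic zero.
Schemes, algebras and tensor products are taken over $\bfk$. We fix a connected
reductive group $G$ and a closed embedding $G\subset\mathrm{SL}_n$. Thus $G$ is
a smooth closed subscheme of the matrix space $\Mat_n$. Put $A=\cO(G)$, let
$\mathfrak g\subset\Mat_n(\bfk)$ be the tangent space of $G$ at $1$, and write
$\Ad_a(x)=axa^{-1}$.

An affine algebraic group is \emph{linearly reductive} if taking invariants is
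exact on its rational modules, or equivalently if these modules are semisimple.
In characteristic zero $G$ has this property, and we use reductivity in no
other way. In particular, the constants split off from $A$ under left
translation. The projection $A\to\bfk$ is written $f\mapsto\int f(x)\,dx$, and
satisfies
\begin{equation}\label{eq:integral}
 \int 1\,dx=1,\qquad \int f(yx)\,dx=\int f(x)\,dx .
\end{equation}
For an algebra $R$, we extend it $R$-linearly to $A\otimes R\to R$, and apply
it to matrices entry by entry.

We use the following facts from \cite[17.3.1, 2.4.6, 17.7.7, 2.7.1]{EGA}.
\begin{itemize}
\item A morphism of finite presentation is smooth if and only if points with
values in a ring lift along ideals of square zero. Smooth morphisms are flat
and open.
\item If $X\to Y$ is a smooth surjection of schemes of finite type and $X$ is
smooth, then $Y$ is smooth.
\item Whether a morphism is an isomorphism can be tested after a faithfully
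flat quasi-compact base change.
\end{itemize}
The set-valued functors below are Zariski sheaves, so they are determined by
their values on algebras.

\begin{definition}
A \emph{Rota--Baxter operator} on $G$ over a scheme $S$ is an $S$-morphism
$B:G_S\to G_S$ satisfying
\begin{equation}\label{eq:RB}
 B(g)B(h)=B\bigl(g\Ad_{B(g)}(h)\bigr)
\end{equation}
identically in $g$ and $h$. Those which are isomorphisms of schemes are called
\emph{invertible}, and form the set $\RB_G^\times(S)$. The \emph{gauge action}
of $a\in G(S)$, introduced in \cite[Theorem 2.3]{BGW}, is specified by
\begin{equation}\label{eq:gauge}
 (a\cdot B)\bigl(ah\Ad_{B(h)}(a^{-1})\bigr)=B(h).
\end{equation}
\end{definition}

\subsection{The dictionary}

Let $E_G(S)$ be the set of endomorphisms of the $S$-group scheme $G_S$. An
element $a\in G(S)$ acts on it by $\theta\mapsto\Ad_a\circ\theta$. Put
$\delta_\theta(x)=\theta(x)x^{-1}$ and
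\[
 D_G(S)=\{\theta\in E_G(S):\delta_\theta\text{ is an isomorphism of schemes}\}.
\]
The next lemma collects observations from \cite[Sections 4 and 5]{BGW}.

\begin{lemma}\label{lem:dictionary}
The subfunctor $D_G\subset E_G$ is stable under conjugation. Sending $\theta$
to the inverse map $\delta_\theta^{-1}$ is an isomorphism
$D_G\to\RB_G^\times$, which turns conjugation into the gauge action.
\end{lemma}

\begin{proof}
Let $\theta\in D_G(S)$ and $a\in G(S)$. There is $u\in G(S)$ with
$\theta(u)u^{-1}=a^{-1}$. Then
\[
 \delta_{\Ad_a\circ\theta}(x)=a\theta(x)a^{-1}x^{-1}=a\,\delta_\theta(xu),
\]
so $\Ad_a\circ\theta\in D_G(S)$.

Let $B$ be an automorphism of the $S$-scheme $G_S$, with inverse $c$. On
setting $g=c(x)$ and $h=c(y)$, the identity \eqref{eq:RB} becomes
$c(xy)=c(x)\,x\,c(y)\,x^{-1}$. This says exactly that $\theta(x)=c(x)x$ is
multiplicative, which gives the isomorphism. Finally, for $h=\delta_\theta(x)$
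the identity \eqref{eq:gauge} reads
$(a\cdot B)(\delta_{\Ad_a\circ\theta}(x))=x$.
\end{proof}

\section{Transporters and the endomorphism scheme}\label{sec:rigidity}

This section proves \eqref{eq:R}. We write down two auxiliary schemes, show by
averaging that the first is smooth, and find the orbits inside the second.

\subsection{Two closed conditions}

For an algebra $R$, an element of $E_G(R)$ is a matrix
$\theta\in\Mat_n(A\otimes R)$ which satisfies the equations of $G$ and the
identity $\theta(xy)=\theta(x)\theta(y)$. After expansion in a $\bfk$-basis of
$A$, an equation in $A\otimes R$ or $A\otimes A\otimes R$ amounts to finitely
many equations in $R$, compatibly with base change. This yields two schemes.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\varphi\in E_G(\bfk)$ and $\theta\in E_G(S)$, the condition
$\theta=\Ad_a\circ\varphi$ on $a$ defines a closed subscheme
$P(\varphi,\theta)\subset G_S$ of finite presentation over $S$, the
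\emph{transporter}. Its formation commutes with base change.
\item For a finite-dimensional subspace $U\subset A$, let $Y_U(R)$ be the set
of $\theta\in E_G(R)$ with entries in $U\otimes R$. Then $Y_U$ is a closed
subscheme of the affine space $\Mat_n(U)$, so it is affine of finite type.
Every element of $E_G(R)$ belongs to $Y_U(R)$ for some $U$.
\end{enumerate}

\subsection{Smoothness by averaging}

\begin{lemma}\label{lem:average}
For $\varphi\in E_G(\bfk)$ and $\theta\in E_G(S)$, the morphism
$P(\varphi,\theta)\to S$ is smooth.
\end{lemma}

\begin{proof}
If $J$ is an ideal of square zero in an algebra $R$, then Taylor expansion of
the equations of $G$ at $1$ gives
\begin{equation}\label{eq:kernel}
 \ker\bigl(G(R)\to G(R/J)\bigr)=1+\mathfrak g\otimes J .
\end{equation}
Suppose that we are given $\Spec R\to S$ and an $R/J$-point $\bar a$ of the
transporter over $S$. As $G$ is smooth, $\bar a$ lifts to some $a\in G(R)$. The
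element $\theta(x)a\varphi(x)^{-1}$ of $G(A\otimes R)$ is congruent to $a$
modulo $A\otimes J$. By \eqref{eq:kernel} for this ideal,
\[
 \theta(x)\,a\,\varphi(x)^{-1}=a\bigl(1+z(x)\bigr)
 \quad\text{with }z\in\mathfrak g\otimes A\otimes J .
\]
Integrate this identity, and put
\[
 b=\int\theta(x)\,a\,\varphi(x)^{-1}\,dx=a\Bigl(1+\int z(x)\,dx\Bigr).
\]
Since $\int z(x)\,dx\in\mathfrak g\otimes J$, it follows from \eqref{eq:kernel}
that $b$ belongs to $G(R)$ and lifts $\bar a$. By \eqref{eq:integral},
\[
 \theta(y)\,b\,\varphi(y)^{-1}=\int\theta(yx)\,a\,\varphi(yx)^{-1}\,dx=b .
\]
Hence $b$ is an $R$-point of the transporter.
\end{proof}

\subsection{From rigidity to representability}

Choose any representatives $(\theta_i)_{i\in\Lambda}$ of the $G(\bfk)$-orbits
in the set $E_G(\bfk)$. The stabilizer $P(\theta_i,\theta_i)$ of $\theta_i$ is
the centralizer $C_i=Z_G(\theta_i(G))$.

For $\theta\in E_G(S)$, let $S_i$ be the image of $P(\theta_i,\theta)\to S$. It
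is open by Lemma~\ref{lem:average}. Like the set-theoretic image of any
morphism of schemes, it is compatible with base change.

\begin{lemma}\label{lem:partition}
For every $\theta\in E_G(S)$ we have $S=\coprod_{i\in\Lambda}S_i$.
\end{lemma}

\begin{proof}
The assertion is local on $S$ and is preserved by base change. By (b) we may
therefore take $S=Y_U$, which is of finite type. A point $s\in S(\bfk)$ lies in
$S_i$ if and only if the fiber of $P(\theta_i,\theta)$ over $s$ has a
$\bfk$-point, that is, if and only if $\theta_s$ is conjugate to $\theta_i$.
This holds for exactly one $i$. Thus the closed set $S\setminus\bigcup_iS_i$
and the open sets $S_i\cap S_j$ for $i\ne j$ have no $\bfk$-points. They are
empty by the Nullstellensatz.
\end{proof}

Let $E_i(S)$ be the set of $\theta\in E_G(S)$ for which $S_i=S$. Compatibility
with base change says that $E_i$ is a subfunctor of $E_G$, and that
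$S\times_{E_G}E_i=S_i$ for every $\theta\in E_G(S)$.

\begin{proposition}\label{prop:rigidity}
Each $E_i$ is a smooth connected affine scheme of finite type, and
$E_G=\coprod_{i\in\Lambda}E_i$. The orbit map $\pi_i(a)=\Ad_a\circ\theta_i$ is
a smooth surjection $G\to E_i$, and identifies $E_i$ with $G/C_i$.
\end{proposition}

\begin{proof}
Let $U\subset A$ be the span of the entries of $\theta_i$, and let
$\theta\in E_i(R)$. Then $P(\theta_i,\theta)=\Spec R'$, where $R\to R'$ is
faithfully flat and hence injective. Over $R'$ we have
$\theta=a\theta_ia^{-1}$ for the tautological $a\in G(R')$, so the entries of
$\theta$ lie in
\[
 (U\otimes R')\cap(A\otimes R)=U\otimes R .
\]
Thus $E_i\subset Y_U$, and so $E_i=Y_U\times_{E_G}E_i=(Y_U)_i$. By
Lemma~\ref{lem:partition} this is an open and closed subscheme of $Y_U$, and is
therefore affine of finite type. The same lemma now shows that $\coprod_iE_i$
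represents $E_G$.

The map $\pi_i$ takes values in $E_i$, because $a$ is a section of
$P(\theta_i,\Ad_a\circ\theta_i)$. The transporter from $\theta_i$ to the
universal endomorphism over $E_i$ is the graph of $\pi_i$. Hence $\pi_i$ is
smooth by Lemma~\ref{lem:average}, and surjective by the definition of $E_i$.
As $G$ is smooth and connected, so is $E_i$. Finally, $(a,c)\mapsto(a,ac)$ is
an isomorphism $G\times C_i\to G\times_{E_i}G$, so $\pi_i$ is a $C_i$-torsor.
\end{proof}

\section{The quotient stack and its good moduli space}\label{sec:moduli}

We now select the components of $E_G$ that make up $D_G$, and pass to the
quotient by $G$.

Write $BC=[\Spec\bfk/C]$. Following \cite[Definition 4.1]{Alper}, a \emph{good
moduli space} for an algebraic stack $\mathcal X$ is a quasi-compact morphism
$q$ to an algebraic space $M$, such that $q_*$ is exact on quasi-coherent
sheaves and $q_*\cO_{\mathcal X}=\cO_M$. For an algebraically closed field
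$\Omega\supset\bfk$, the set $H^1_{\mathrm{diff}}(G_\Omega,(G_\Omega)_{\Ad})$
is defined in \cite{BGW} to be $D_G(\Omega)/G(\Omega)$. By
Lemma~\ref{lem:dictionary}, $\cM_{\RB}^\times(G):=[D_G/G]$ is the stack of
invertible Rota--Baxter operators modulo the gauge action.

\begin{theorem}[{Bai--Guo--Wang \cite[Theorem 5.2]{BGW}}]\label{thm:main}
The following hold for every connected reductive group $G$ over $\bfk$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D_G$ is a smooth, open and closed subscheme of the scheme $E_G$. It is
the disjoint union of its connected components, which are affine of finite
type.
\item Index these components by $I_G$, and let $\theta_i$ be any $\bfk$-point
of the $i$-th one. The groups $C_i=Z_G(\theta_i(G))$ are linearly reductive,
and
\[
 \cM_{\RB}^\times(G)\simeq\coprod_{i\in I_G}BC_i .
\]
\item The resulting morphism $q$ from $\cM_{\RB}^\times(G)$ to
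$M_{\RB}^\times(G):=\coprod_{i\in I_G}\Spec\bfk$ is a good moduli space.
\item For each algebraically closed field $\Omega\supset\bfk$, the set of
isomorphism classes in $\cM_{\RB}^\times(G)(\Omega)$ is
$H^1_{\mathrm{diff}}(G_\Omega,(G_\Omega)_{\Ad})$, and $q$ maps it bijectively
to the set of points of $M_{\RB}^\times(G)_\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Proposition~\ref{prop:rigidity}, in which the
representatives $\theta_i$ were arbitrary. Put
$I_G=\{i\in\Lambda:\theta_i\in D_G(\bfk)\}$.

(i) Let $\theta\in E_i(S)$, with $S$ affine and nonempty. The affine scheme
$P=P(\theta_i,\theta)$ is faithfully flat over both $S$ and $\Spec\bfk$, and
$\theta$ is conjugate to $\theta_i$ over $P$. Descent and
Lemma~\ref{lem:dictionary} give
\[
 \theta\in D_G(S)\iff\theta_P\in D_G(P)\iff(\theta_i)_P\in D_G(P)\iff i\in I_G.
\]
Hence $D_G=\coprod_{i\in I_G}E_i$, and (i) follows from
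Proposition~\ref{prop:rigidity}.

(ii) Since $E_i=G/C_i$, we have $[E_i/G]\simeq BC_i$, which gives the
decomposition. We compute global sections on this stack in two ways. A
quasi-coherent sheaf on $BC_i$ is a rational $C_i$-module $V$, with global
sections $V^{C_i}$. Since $E_i$ is affine, a quasi-coherent sheaf on $[E_i/G]$
is an $\cO(E_i)$-module $N$ with a compatible rational $G$-action, with global
sections $N^G$. The functor $N\mapsto N^G$ is exact, and therefore so is
$V\mapsto V^{C_i}$.

(iii) The defining conditions can be checked over each component of the target.
There $q$ is the quasi-compact morphism $BC_i\to\Spec\bfk$. Its pushforward
$V\mapsto V^{C_i}$ is exact by (ii), and sends the structure sheaf to $\bfk$.

(iv) A nonempty scheme of finite type over $\Omega$ has an $\Omega$-point.
Applied to $G$-torsors, this shows that the isomorphism classes form the set
$D_G(\Omega)/G(\Omega)$. Applied to the fibers of $\pi_i$, it shows that each
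$E_i(\Omega)$ is a single $G(\Omega)$-orbit. So $q$ identifies
$D_G(\Omega)/G(\Omega)$ with $I_G$.
\end{proof}

\section{Examples}\label{sec:examples}

The two examples below are not needed for the proof. The first shows that the
moduli theorem contains the rigidity of homomorphisms, and the second shows
what fails without an invariant integral.

\begin{example}[Products]\label{ex:product}
Let $H_1$ and $H_2$ be connected reductive groups, put $G=H_1\times H_2$, and
let $\rho:H_{1,S}\to H_{2,S}$ be any homomorphism. The endomorphism
$\theta(x_1,x_2)=(1,\rho(x_1))$ has
$\delta_\theta(x_1,x_2)=(x_1^{-1},\rho(x_1)x_2^{-1})$. This map is invertible,
and its inverse is the Rota--Baxter operator
\[
 B_\rho(y_1,y_2)=\bigl(y_1^{-1},(\rho(y_1)y_2)^{-1}\bigr).
\]
When $\rho$ is the identity, this is the two-factor case of
\cite[Proposition 6.3]{BGW}. The gauge action of $(a_1,a_2)$ replaces $\rho$ by
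$\Ad_{a_2}\circ\rho$. Thus Theorem~\ref{thm:main} implies that, for $S$
connected, the homomorphisms $\rho_s$ with $s\in S(\bfk)$ are all conjugate.
\end{example}

\begin{example}[The additive group]
On $\Ga$, consider the family $\theta(x)=tx$ over $S=\Spec\bfk[t]$, and let
$\varphi=0$. Conjugation is trivial, so the transporter is the fiber of
$\Ga\times S$ over $t=0$. It is not flat over $S$. Hence
Lemma~\ref{lem:average} fails for $\Ga$. Accordingly, the invertible operators
$y\mapsto y/(t-1)$ with $t\neq1$ form a connected family of pairwise
inequivalent operators, as in \cite[Section 6.3]{BGW}.
\end{example}

\end{document}
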